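\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{mainthm}{Main Theorem}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}

\newcommand{\nat}{\mathbb{N}}
\newcommand{\lam}{\ensuremath{\lambda}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\Hpl}{\mathcal{H}^+}
\newcommand{\Hst}{\mathcal{H}^*}
\newcommand{\Bs}{\mathcal{B}^\sharp}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\BT}{\mathrm{BT}}
\newcommand{\Th}{\mathrm{Th}}
\newcommand{\Star}{\mathrm{Star}}
\newcommand{\bI}{\mathtt{I}}
\newcommand{\bJ}{\mathtt{J}}
\newcommand{\bK}{\mathtt{K}}
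\newcommand{\bP}{\mathtt{P}}
\newcommand{\bU}{\mathtt{U}}
\newcommand{\ch}{\mathrm{c}}
\newcommand{\II}{\mathbb{I}}
\newcommand{\JJ}{\mathbb{J}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\nak}[1]{\lfloor#1\rfloor}
\newcommand{\code}[1]{\lceil#1\rceil}
\newcommand{\mk}[1]{\langle#1\rangle}

\begin{document}

\title{The $\omega$-rule above the theory of B\"ohm trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Intrigila, Manzonetto and Polonsky proved that closing the theory $\cB$ of B\"ohm trees under the $\omega$-rule yields Morris's observational theory $\Hpl$. We determine the $\omega$-closure of every extension of $\cB$. A consistent set of axioms implies an equation exactly when the two sides are equal in $\Hst$ and every infinite branch on which their B\"ohm trees differ shares a tail with a branch on which the two sides of an axiom differ. With no axioms, this is $\cB\omega=\Hpl$.

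The resulting theories, of which there are continuum many, are precisely the theories of extensional relational graph models. This settles two problems of Breuvart, Manzonetto and Ruoppolo. The proof goes through a classification of all \lam-theories, closed under the $\omega$-rule or not, between $\Hst$ and a theory $\Bs\subsetneq\Hpl$. We show that this interval is distributive and that the lower bound $\Bs$ is optimal for the classification. Finally, in computing $\omega$-closures, $\cB$ can be replaced by the least sensible theory together with a single equation.
\end{abstract}

\maketitle

\section*{Introduction}

Any notion of equivalence between programs is a decision about which differences to ignore. In the untyped \lam-calculus, a natural first decision is to identify terms having the same B\"ohm tree, which gives the \lam-theory $\cB$. After that, only $\eta$-expansions can be ignored consistently. By the work of Hyland and Wadsworth \cite{Hyl75,Hyl76,Wad76}, the greatest consistent extension $\Hst$ of $\cB$ compares B\"ohm trees up to possibly infinite $\eta$-expansions, while Morris's observational theory $\Hpl$ compares them up to finite ones.

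Another approach to extensionality is the \emph{$\omega$-rule}, which infers $M=N$ from the equations $MZ=NZ$ for all closed $Z$. Write $\cT\omega$ for the closure of a theory $\cT$ under this rule. Sall\'e conjectured that $\cB\omega\subsetneq\Hpl$. The inclusion was established in \cite{BMPR16}, and Intrigila, Manzonetto and Polonsky \cite{IMP19} refuted the conjecture by proving that
\[
\cB\omega=\Hpl .
\]
As $\Hst$ satisfies the rule too, the least and the greatest consistent extensions of $\cB$ closed under it are known. To our knowledge, those in between have not been described.

There is a similar gap on the semantic side. Breuvart, Manzonetto and Ruoppolo \cite{BMR18} characterized the relational graph models whose theory is $\Hpl$ or $\Hst$. They concluded by asking whether every extensional such model satisfies the $\omega$-rule, and whether every theory in the interval $[\Hpl,\Hst]$ is induced by such a model.

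In this paper we compute $\cT\omega$ for every $\cT\supseteq\cB$. Let $\Pi(M)\subseteq\nat^\nat$ be the set of infinite branches of the B\"ohm tree of $M$, a branch being recorded as the sequence of indices of the children it visits. Say that $f,g\in\nat^\nat$ \emph{share a tail} if there are $m,n$ such that $f(m+k)=g(n+k)$ for all $k$. A \emph{tail set} is a subset of $\nat^\nat$ closed under this equivalence relation. For a tail set $A$, put
\[
\cH_A=\{(M,N)\in\Hst : \Pi(M)\mathbin{\triangle}\Pi(N)\subseteq A\},
\]
where $\triangle$ is symmetric difference.

\begin{mainthm}
Let $E\subseteq\Hst$ be any set of equations, and let $A(E)$ be the least tail set containing $\Pi(M)\mathbin{\triangle}\Pi(N)$ for all $(M,N)\in E$. Then
\[
(\cB+E)\omega=\cH_{A(E)}.
\]
\end{mainthm}

If $E\not\subseteq\Hst$ then $\cB+E$ is inconsistent, so all cases are covered. The theorem of \cite{IMP19} is the case $E=\emptyset$, since $\cH_\emptyset=\Hpl$. Other cases behave quite differently: adding Wadsworth's equation $\bI=\bJ$ already produces a $\Pi^1_1$-complete theory, and no recursively enumerable $E$ produces $\Hst$ (Corollary~\ref{cor:examples}).

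The proof has three steps.
\begin{enumerate}
\item The difference between two $\Hst$-equal terms is recorded by computable sequences of trees, which we call \emph{forests}. We show that the forests ignored by a theory form an \emph{ideal}, and that every ideal defines a theory (Propositions~\ref{prop:ideal} and~\ref{prop:theory}).
\item Let $\Bs$ be the theory ignoring $\eta$-expansions of uniformly bounded height. Every consistent theory containing $\Bs$ is determined by its ideal (Theorem~\ref{thm:class}).
\item Under the $\omega$-rule, a forest is ignored as soon as each of its trees is. A finite extension argument then shows that whether a tree is ignored depends only on the tails of its branches (Lemma~\ref{lem:baire}).
\end{enumerate}
The second step classifies in particular the whole interval $[\Hpl,\Hst]$. It cannot be pushed lower: every consistent extension of $\cB$ not containing $\Bs$ has a consistent extension that is not defined by an ideal (Theorem~\ref{thm:sharp}).

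\subsection*{Models}
We deduce that the theory of every extensional model satisfying the Approximation Theorem is closed under the $\omega$-rule. Moreover, the theories of relational graph models are exactly $\cB$ and the $\cH_A$ (Theorems~\ref{thm:models} and~\ref{thm:allrgm}). Hence the first question of \cite{BMR18} has a positive answer and the second a negative one.

\subsection*{Weakening the hypothesis}
Let $\cH$ be the least sensible theory. It is known that $\cH\omega\subsetneq\cB\omega$. We exhibit one equation $e$ such that $(\cH+e)\omega=\Hpl$, and the Main Theorem remains true with $\cH+e$ in place of $\cB$ (Theorem~\ref{thm:one}).

\subsection*{Discussion}
The closest earlier work is \cite{IMP19}. The idea of rebuilding a B\"ohm tree from a stream of $\eta$-expansions comes from there, and Lemmas~\ref{lem:build} and~\ref{lem:out} are uniform versions, for arbitrary expansions, of constructions in \cite[\S\S4--5]{IMP19}. Cutting off a stream by means of a growing number of $\Omega$'s is Barendregt's device \cite[\S\S16.4, 17.4]{Bar84}, also used in \cite{IMP19}. The composition of $\eta$-expansions of the identity is studied in \cite{IN03,BDMS26}. Elements of a model that follow a branch come from Breuvart's hyperimmunity \cite{Bre16} and from the witnesses of \cite{BMPR16,BMR18}. The $\Pi^1_1$-completeness of $\cH\omega$ and $\boldsymbol\lambda\omega$ is due to Intrigila and Statman \cite{IS06,IS09}. Our ideals are modelled on Serre classes in algebra.

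\subsection*{Outline}
Section~\ref{sec:prelim} fixes notation and Section~\ref{sec:forests} introduces forests and ideals. Section~\ref{sec:tools} contains three syntactic lemmas, which give the classification of Section~\ref{sec:class}. The Main Theorem is proved in Section~\ref{sec:omega}. Models are treated in Section~\ref{sec:models}, and the equation $e$ in Section~\ref{sec:one}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Trees and Cuts}
We write $\sigma,\tau,\rho$ for finite sequences of natural numbers, $\eps$ for the empty one, and juxtaposition for concatenation. A \emph{tree} is a non-empty prefix-closed set $T\subseteq\nat^*$ in which the children of each node $\sigma$ are $\sigma0,\dots,\sigma(m-1)$ for some $m=T(\sigma)\in\nat$. We put $T(\sigma)=0$ for $\sigma\notin T$. The tree is \emph{recursive} if $\sigma\mapsto T(\sigma)$ is computable, and \emph{trivial} if $T=\{\eps\}$. Its set of infinite branches is $\Pi(T)$.

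The \emph{cuts} of $T$ are the trees
\[
T^{\sigma,k}=\{\eps\}\cup\{i\tau : \sigma(k+i)\tau\in T\}\qquad(\sigma\in\nat^*,\ k\in\nat).
\]
Thus $T^{\sigma,k}$ is obtained from the subtree at $\sigma$ by deleting the first $k$ children of its root. We write $T|\sigma$ for $T^{\sigma,0}$. The \emph{immediate subtrees} of $T$ are the $T|i$ with $i<T(\eps)$. Taking a cut commutes with finite unions and intersections, and a cut of a cut of $T$ is a cut of $T$.

\subsection{Terms, Streams and Theories}
We follow \cite{Bar84}. A \emph{combinator} is a closed term. Besides $\bI$, $\bK$, $\Omega$ and the Church numerals $\ch_n$, we use the tuplers and projectors
\[
\bP_r=\lam a_0\dots a_{r-1}b.\,ba_0\cdots a_{r-1},\qquad \bU^r_j=\lam a_0\dots a_{r-1}.a_j .
\]
We write $N^{\sim n}$ for a list of $n$ copies of $N$, and $\code\sigma$ for the numeral coding $\sigma$.

A \emph{theory} is a congruence on terms containing $\beta$-conversion. The least theory containing $\cT$ and the equations $E$ is $\cT+E$. A theory is determined by its equations between combinators. We write $M\simeq N$ for $M=_\cB N$, that is, $\BT(M)=\BT(N)$. We use the following facts from \cite{Bar84}.
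\begin{itemize}
\item[(F1)] For every combinator $Z$ there is $k$ such that $Z\Omega^{\sim k}$ is unsolvable (Lemma~17.4.4).
\item[(F2)] $\Hst$ is the greatest consistent theory equating all unsolvables, and it satisfies the $\omega$-rule (Theorems~16.2.6 and~17.2.8).
\item[(F3)] A theory satisfying the $\omega$-rule is extensional. To check the rule it suffices to consider closed $M,N$ (\S4.1).
\item[(F4)] $\BT(QM)$ depends monotonically and continuously on $\BT(M)$ (\S14.3).
\item[(F5)] If $M$ $\eta$-reduces to $N$, then $\BT(M)$ is obtained from $\BT(N)$ by $\eta$-expansions (Lemma~16.4.3).
\end{itemize}

Let $[M,N]=\lam y.yMN$. A computable sequence $(M_n)$ of terms, with finitely many free variables overall, has a \emph{stream} $[M_n]_n=_\beta[M_0,[M_{n+1}]_n]$. There are combinators $\pi_i$ with $\pi_i[M_n]_n=_\beta M_i$ \cite[\S8.2]{Bar84}. The B\"ohm tree of the stream depends only on those of its entries, and is the supremum of the B\"ohm trees of its \emph{truncations} $[M_0,[\cdots[M_k,\Omega]\cdots]]$.

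\begin{lem}\label{lem:transfer}
Let $\cT\supseteq\cB$ and let $(X_n)$ be a computable sequence of combinators. If $M=_\cT N$ then $[X_nM]_n=_\cT[X_nN]_n$.
\end{lem}
\begin{proof}
Apply $\lam u.[X_nu]_n$ to both sides.
\end{proof}

\subsection{$\eta$-Expansions of B\"ohm Trees}
Let $\nak M$ be the tree of positions of $\BT(M)$, including those labelled $\bot$, so that $\Pi(M)=\Pi(\nak M)$. For $\sigma\in\nak M$, let $M_\sigma$ be the subtree of $\BT(M)$ at $\sigma$. We regard it as a term modulo $\simeq$, with the same free variables as that subtree \cite[Thm.~10.1.23]{Bar84}. Bound variables in B\"ohm trees are always named apart.

From an index of a recursive tree $T$ one computes a combinator $\bJ_T$ such that
\[
\bJ_T\simeq\lam xz_0\dots z_{m-1}.\,x(\bJ_{T|0}z_0)\cdots(\bJ_{T|(m-1)}z_{m-1}),\qquad m=T(\eps).
\]
We have $\nak{\bJ_T}=T$. Up to $\simeq$, the $\bJ_T$ are exactly the combinators $\Hst$-equal to $\bI$ \cite[\S\S2.3, 4.1]{IMP19}. The trivial tree gives $\bI$, and the tree $\{0\}^*$ gives Wadsworth's $\bJ$.

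\begin{lem}\label{lem:J}
For all recursive trees $S,T$, with $T'=T^{\eps,1}$, and all $r\ge T(\eps)$:
\begin{enumerate}
\item[(a)] $\bJ_T(\bJ_SP)\simeq\bJ_{T\cup S}P$;
\item[(b)] $\bJ_TPQ\simeq\bJ_{T'}(P(\bJ_{T|0}Q))$;
\item[(c)] $\bJ_T(\lam x.P)\simeq\lam x.\bJ_{T'}(P[\bJ_{T|0}x/x])$;
\item[(d)] $\bJ_TPQ_0\cdots Q_{r-1}\simeq P(\bJ_{T|0}Q_0)\cdots(\bJ_{T|(r-1)}Q_{r-1})$.
\end{enumerate}
\end{lem}
\begin{proof}
Items (b) and (c) are clear for trivial $T$. Otherwise they follow from $\bJ_TP\simeq\lam z.\bJ_{T'}(P(\bJ_{T|0}z))$. Item (d) iterates (b). For (a), with $m=\max\{S(\eps),T(\eps)\}$, the term $\bJ_T(\bJ_Sx)$ unfolds to $\lam z_0\dots z_{m-1}.xV_0\cdots V_{m-1}$, where $V_i=\bJ_{S|i}(\bJ_{T|i}z_i)$. We conclude by coinduction.
\end{proof}

An \emph{$\eta$-expansion} of a B\"ohm tree replaces, simultaneously at any set of nodes, $\lam\vec x.y\vec U$ by $\lam\vec xz_1\dots z_p.y\vec UV_1\cdots V_p$, where each $V_i$ is a possibly infinite $\eta$-expansion of the fresh variable $z_i$. It is \emph{finitary} if all the $V_i$ are finite.

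\begin{thm}[{\cite{Hyl75,Hyl76,Wad76}, see \cite[\S2]{IMP19}}]\label{thm:HW}
$M=_{\Hst}N$ holds if and only if $\BT(M)$ and $\BT(N)$ have a common $\eta$-expansion, and $M=_{\Hpl}N$ if and only if they have a common finitary one.
\end{thm}

We use this in the following form. Let $M=_{\Hst}N$. A position common to the two trees is labelled $\bot$ in both or in neither. Let $W=W(M,N)$ be the recursively enumerable (r.e.) set of common positions not labelled $\bot$. For $\sigma\in W$, let $k$ be the smaller of $\nak M(\sigma)$ and $\nak N(\sigma)$. Then
\begin{equation}\label{eq:node}
\begin{aligned}
M_\sigma&\simeq\lam\vec x_\sigma.\bJ_{S_\sigma}(y_\sigma M_{\sigma0}\cdots M_{\sigma(k-1)}), &\qquad S_\sigma&=\nak M^{\sigma,k},\\
N_\sigma&\simeq\lam\vec x_\sigma.\bJ_{T_\sigma}(y_\sigma N_{\sigma0}\cdots N_{\sigma(k-1)}), & T_\sigma&=\nak N^{\sigma,k}.
\end{aligned}
\end{equation}
At least one of $S_\sigma,T_\sigma$ is trivial, and neither comes from a part of a B\"ohm tree containing $\bot$. Hence all the data in \eqref{eq:node} can be computed from $\sigma\in W$. Moreover, $M=_{\Hpl}N$ holds exactly when all $S_\sigma,T_\sigma$ are finite.

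\section{Forests and Ideals}\label{sec:forests}

\begin{defi}
A \emph{forest} is a uniformly recursive sequence $F=(F_n)_{n\in\nat}$ of trees. A \emph{label over $F$} is a finite list of triples $(n,\sigma,k)$. It denotes the union of the cuts $F_n^{\sigma,k}$, or the trivial tree if the list is empty. We write $F\preceq G$ if from $n$ one can compute a label over $G$ denoting a tree that contains $F_n$.
\end{defi}

Unions and cuts can be computed on labels, so $\preceq$ is a preorder. A uniformly recursive family of trees indexed by an r.e.\ set is regarded as a forest through a computable enumeration of its indices. Different enumerations give $\preceq$-equivalent forests. The empty family is read as a forest of trivial trees.

\begin{defi}
The \emph{excess} of a forest $G$ over a forest $F$ is
\[
G/F=\big(G_n^{\sigma,F_n(\sigma)}\big)_{n\in\nat,\ \sigma\in F_n\cap G_n}.
\]
For $M=_{\Hst}N$ we similarly put $N/M=(T_\sigma)_{\sigma\in W}$ and $M/N=(S_\sigma)_{\sigma\in W}$, in the notation of \eqref{eq:node}, using the same enumeration of $W$ for both.
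\end{defi}

Notice that $T_\sigma=\nak N^{\sigma,\nak M(\sigma)}$, so the two uses of the notation agree.

\begin{defi}
An \emph{ideal} is a non-empty set $\fa$ of forests such that:
\begin{itemize}
\item[(I1)] if $F\preceq G$ and $G\in\fa$, then $F\in\fa$;
\item[(I2)] if $F\in\fa$ and $G/F\in\fa$, then $G\in\fa$.
\end{itemize}
It is \emph{wide} if it contains the forest $\Star$, whose $n$-th tree is a root with $n$ children, all leaves.
\end{defi}

\begin{lem}\label{lem:wide}
A wide ideal contains $G$ whenever it contains the forest of all immediate subtrees of members of $G$.
\end{lem}
\begin{proof}
Let $F_n$ consist of the nodes of $G_n$ of length at most $1$. Then $F\preceq\Star$, and $G/F$ consists of those immediate subtrees and of trivial trees. Apply (I1) and (I2).
\end{proof}

\begin{exa}\label{exa:height}
The forests of uniformly bounded height form an ideal, since the bounds add up in (I2). By Lemma~\ref{lem:wide} and induction on the bound, it is the least wide ideal.
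\end{exa}

To a forest $F$ we attach the stream $\JJ_F=[\bJ_{F_n}]_n$, and we put $\II=[\bI]_n$. Define
\[
\Bs=\cB+(\JJ_{\Star}=\II),\qquad\text{where }\ \JJ_{\Star}\simeq[\lam xz_1\dots z_n.xz_1\cdots z_n]_n .
\]

\section{Moving $\eta$-Expansions In and Out of B\"ohm Trees}\label{sec:tools}

\subsection{Building B\"ohm Trees from Streams}
Two $\Hst$-equal combinators can be obtained by applying a single combinator to two streams of expansions.

\begin{lem}\label{lem:build}
For all combinators $M=_{\Hst}N$ there is a combinator $L$ such that $L\JJ_{M/N}\simeq M$ and $L\JJ_{N/M}\simeq N$.
\end{lem}
\begin{proof}
For a common position $\sigma$, let $\vec v_\sigma$ be the concatenation of the lists $\vec x_\tau$ of \eqref{eq:node} over the proper prefixes $\tau$ of $\sigma$. It contains the free variables of $M_\sigma$ and $N_\sigma$. For $\sigma\in W$, let $q(\sigma)$ be the least index of $\sigma$ in the enumeration of $W$.

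These data are partial computable. So a fixed point construction gives a combinator $L'$ such that $L'\code\sigma$ is unsolvable for $\sigma\notin W$, while for $\sigma\in W$
\[
L'\code\sigma=_\beta\lam s\vec v_\sigma\vec x_\sigma.\,\pi_{q(\sigma)}s\,(y_\sigma L_0\cdots L_{k-1}),\qquad L_i=L'\code{\sigma i}\,s\,\vec v_\sigma\vec x_\sigma .
\]
We have $\pi_{q(\sigma)}\JJ_{M/N}\simeq\bJ_{S_\sigma}$. Comparing with \eqref{eq:node}, we get by coinduction $L'\code\sigma\JJ_{M/N}\vec v_\sigma\simeq M_\sigma$ at every common position. The same holds for $N$. Take $L=L'\code\eps$.
\end{proof}

\subsection{A Uniform B\"ohm-Out}
The tupler used below may absorb the top level of an expansion, but it preserves the immediate subtrees.

\begin{lem}\label{lem:out}
Let $M=_{\Hst}N$ be combinators. From $\sigma\in W$ and $i<T_\sigma(\eps)$ one can compute a number $r$ and a combinator $X$ such that
\[
X(M\bP_r)\simeq\bI\qquad\text{and}\qquad X(N\bP_r)\simeq\bJ_{T_\sigma|i}.
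\]
\end{lem}
\begin{proof}
Let $r$ bound the number of children, in both B\"ohm trees, of every prefix of $\sigma$, including $\sigma$ itself. Write $Q^*$ for the result of substituting $\bP_r$ for all free variables of $Q$, and let $v$ be fresh. Take a prefix $\tau$ of $\sigma$, let $k$ be as in \eqref{eq:node} at $\tau$, and let $n$ be the length of $\vec x_\tau$. By Lemma~\ref{lem:J}(d),
\[
N^*_\tau\,\bP_r^{\sim n}\,v^{\sim(r-k)}\,\bU^r_j\simeq
\begin{cases}
N^*_{\tau j}&\text{if }j<k,\\
\bJ_{T_\tau|(j-k)}\,v&\text{if }k\le j<r.
\end{cases}
\]
The same arguments give the analogous result for $M$, with $S_\tau$ in place of $T_\tau$.

At each proper prefix $\tau$, choose for $j$ the next entry of $\sigma$. This is less than $k$ because $\sigma$ is a common position. At $\tau=\sigma$ choose $j=k+i$, and note that $S_\sigma$ is trivial because $T_\sigma$ is not. Concatenating these lists of arguments gives a list that sends $M$ to $v$ and $N$ to $\bJ_{T_\sigma|i}v$. Since $M,N$ are closed, $\vec x_\eps$ is non-empty, so the list has the form $\bP_r\vec Z$. Take $X=\lam uv.u\vec Z$.
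\end{proof}

\subsection{Propagating Expansions through a Context}
The next lemma bounds what an arbitrary context can do with a stream of expansions: it can only take cuts and finite unions.

\begin{lem}\label{lem:prop}
For every combinator $L$ and forest $F$, the forest $(L\II)/(L\JJ_F)$ consists of trivial trees, and $(L\JJ_F)/(L\II)\preceq F$.
\end{lem}
\begin{proof}
Both forests are defined, since $\JJ_F=_{\Hst}\II$. We represent $\II$ by the term $DD$ with $D=\lam w.[\bI,ww]$, which head reduces to $[\bI,\II]$ in one step. Consider the \emph{marked terms}
\[
P::=x\mid\lam x.P\mid PP\mid\mathsf s_n\mid\mk RP,
\]
where $n\in\nat$ and $R$ is a label over $F$, identified with the tree it denotes. The \lam-term $P^-$ is obtained by erasing the marks $\mk R$ and replacing each $\mathsf s_n$ by $\II$. The \lam-term $P^+$ is obtained by reading $\mk RQ$ as $\bJ_RQ$ and $\mathsf s_n$ as $[\bJ_{F_{n+j}}]_j$. Both translations commute with substitution. With $R'=R^{\eps,1}$, the rules
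\begin{align*}
\mk R\mk SP&\to\mk{R\cup S}P,\\
(\mk RP)Q&\to\mk{R'}\big(P(\mk{R|0}Q)\big),\\
\mk R\lam x.P&\to\lam x.\mk{R'}\big(P[\mk{R|0}x/x]\big)
\end{align*}
leave the translation $(\cdot)^-$ unchanged. By Lemma~\ref{lem:J} they preserve $(\cdot)^+$ modulo $\simeq$. So does the insertion of an empty label.

These operations effectively bring every marked term to the form
\[
\lam\vec x.\mk R(HP_0\cdots P_{k-1}),
\]
where $H$ is a variable, some $\mathsf s_n$, or an abstraction with $k>0$. Indeed, first merge the leading marks into one. If an abstraction follows, use the third rule and induction on the size of the term without its marks. Otherwise, use the first two rules to move all marks on the left spine to the front.

If $H$ is an abstraction, contract the redex $HP_0$. If $H=\mathsf s_n$, replace it by $[\lam x.\mk{F_n}x,\mathsf s_{n+1}]$. In either case $P^-$ makes exactly one head reduction step, and $P^+$ is unchanged modulo $\simeq$. Therefore, when $P^-$ is solvable, repeating the procedure terminates with $H$ a variable $y$, and
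\[
P^-=_\beta\lam\vec x.yP_0^-\cdots P_{k-1}^-,\qquad P^+\simeq\lam\vec x.\bJ_R(yP_0^+\cdots P_{k-1}^+).
\]
Start from $P=L\,\mathsf s_0$ and iterate on the arguments $P_i$ along a position $\sigma\in W(L\II,L\JJ_F)$. This shows that the member of $(L\II)/(L\JJ_F)$ at $\sigma$ is trivial, and it computes a label denoting the member of $(L\JJ_F)/(L\II)$ at $\sigma$.
\end{proof}

\section{A Characterization of the Theories above $\Bs$}\label{sec:class}

For a theory $\cT\supseteq\cB$ and an ideal $\fa$, define
\[
\fa(\cT)=\{F:\JJ_F=_\cT\II\},\qquad
\cB_\fa=\{(M,N)\in\Hst : M/N\in\fa\text{ and }N/M\in\fa\}.
\]

\subsection{From Theories to Ideals}

\begin{prop}\label{prop:ideal}
For every theory $\cT\supseteq\cB$, the set $\fa(\cT)$ is an ideal and $\cB_{\fa(\cT)}\subseteq\cT$.
\end{prop}
\begin{proof}
The forest of trivial trees belongs to $\fa(\cT)$. For (I1), let $T$ be recursive and $i<m=T(\eps)$. By Lemma~\ref{lem:J}, modulo $\simeq$, the combinators
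\[
\lam ux.u\,\bU^m_i\,x^{\sim m}\qquad\text{and}\qquad\lam ux.u(\bK x)\Omega
\]
send $\bJ_T$ to $\bJ_{T|i}$ and to $\bJ_{T^{\eps,1}}$ respectively, and both send $\bI$ to $\bI$. Every non-trivial cut is reached by iterating them. Trivial cuts are produced by $\bK\bI$, and unions by composition. Hence, from a label over $G$ denoting $R$, we can compute $X$ with $X\JJ_G\simeq\bJ_R$ and $X\II\simeq\bI$.

Now let $F\preceq G\in\fa(\cT)$, with labels denoting $R_n\supseteq F_n$. Lemma~\ref{lem:transfer} gives $[\bJ_{R_n}]_n=_\cT\II$. Composing the $n$-th entry with $\bJ_{F_n}$, by Lemmas~\ref{lem:transfer} and~\ref{lem:J}(a), gives $[\bJ_{R_n}]_n=_\cT\JJ_F$. So $F\in\fa(\cT)$.

Next, let $M=_{\Hst}N$ be combinators with $M/N,N/M\in\fa(\cT)$. Lemma~\ref{lem:build} gives
\[
M\simeq L\JJ_{M/N}=_\cT L\II=_\cT L\JJ_{N/M}\simeq N.
\]
Abstraction does not change the two forests, so this extends to open terms and proves the stated inclusion.

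For (I2), suppose $F,G/F\in\fa(\cT)$ and put $H_n=F_n\cap G_n$. Then $H\in\fa(\cT)$ by (I1). Also $\JJ_H/\JJ_G$ consists of trivial trees and $\JJ_G/\JJ_H\preceq G/F$. By the previous paragraph, $\JJ_G=_\cT\JJ_H=_\cT\II$.
\end{proof}

\subsection{From Ideals to Theories}

\begin{prop}\label{prop:theory}
For every ideal $\fa$, the relation $\cB_\fa$ is a theory between $\cB$ and $\Hst$, and $\fa(\cB_\fa)=\fa$.
\end{prop}
\begin{proof}
The relation is symmetric and contains $\cB$. It holds of $M,N$ exactly when it holds of $\lam x.M,\lam x.N$.

\emph{Transitivity.} Let $M,N,P$ be $\Hst$-equal, with $N/M\in\fa$ and $P/N\in\fa$. By symmetry it suffices to show $P/M\in\fa$. Put $X=\nak M$, $Y=\nak N$ and $Z=\nak P$. Given a position not labelled $\bot$ in $\BT(M)$ or in $\BT(P)$, we can compute its longest prefix in $Y$ by walking down $\BT(N)$, since no $\bot$ is met on the way. For $\sigma\in W(M,P)$ put
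\[
G_\sigma=Z^{\sigma,X(\sigma)},\qquad F_\sigma=Y^{\sigma,X(\sigma)}.
\]
Then $G=P/M$. The tree $F_\sigma$ is a member of $N/M$ if $\sigma\in Y$, and is trivial otherwise. So $F$ is a forest and $F\preceq N/M$.

Consider the member of $G/F$ indexed by $\sigma$ and $\tau\in F_\sigma\cap G_\sigma$. It equals $Z^{\rho,l}$, where
\begin{itemize}
\item $\rho=\sigma$ and $l=\max\{X(\sigma),Y(\sigma)\}$, if $\tau=\eps$;
\item $\rho=\sigma(X(\sigma)+i)\tau'$ and $l=Y(\rho)$, if $\tau=i\tau'$.
\end{itemize}
In both cases $\rho$ is a position of $\BT(P)$ not labelled $\bot$, and $\rho l\notin Y$. Let $\rho'$ be the longest prefix of $\rho$ in $Y$. Then $Z^{\rho,l}$ is a cut of $Z^{\rho',Y(\rho')}$, which is a member of $P/N$, and the cut can be computed. Thus $G/F\preceq P/N$, and (I2) gives $G\in\fa$.

\emph{Compatibility.} Let $\vec x$ list the free variables of $M,N$ and let $C[\,]$ be a context. For suitable $\vec y$, the term $Q=\lam u\vec y.C[u\vec x]$ is closed and satisfies $Q(\lam\vec x.M)=_\beta\lam\vec y.C[M]$, and likewise for $N$. So it suffices to show that $(M,N)\in\cB_\fa$ implies $(QM,QN)\in\cB_\fa$ for combinators $Q,M,N$.

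Take $L$ from Lemma~\ref{lem:build} and put $L'=\lam s.Q(Ls)$. Then $QM\simeq L'\JJ_{M/N}$ and $QN\simeq L'\JJ_{N/M}$. By Lemma~\ref{lem:prop} and (I1), both terms are related to $L'\II$. Transitivity concludes.

Finally, $\II/\JJ_F$ consists of trivial trees and $\JJ_F/\II$ is $\preceq$-equivalent to $F$. Hence $\fa(\cB_\fa)=\fa$.
\end{proof}

\begin{thm}\label{thm:class}
The map $\fa\mapsto\cB_\fa$ is an order isomorphism from the wide ideals onto the interval $[\Bs,\Hst]$ of theories. Its inverse is $\cT\mapsto\fa(\cT)$.
\end{thm}
\begin{proof}
Both maps are monotone, and $\fa(\cT)$ is wide exactly when $\cT\supseteq\Bs$. By the two propositions, it remains to show that $\cT\subseteq\cB_{\fa(\cT)}$ for $\cT$ in the interval. Let $M=_\cT N$ be combinators. By Lemmas~\ref{lem:out} and~\ref{lem:transfer}, the forest of immediate subtrees of members of $N/M$ belongs to $\fa(\cT)$. So does $N/M$, by Lemma~\ref{lem:wide}, and symmetrically $M/N$.
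\end{proof}

By Example~\ref{exa:height}, $\Bs$ compares B\"ohm trees up to $\eta$-expansions of uniformly bounded height, so $\Bs\subsetneq\Hpl$. The least extensional extension $\cB\eta$ of $\cB$ also requires uniformly bounded width \cite[\S7]{IMP19}, so $\cB\eta\subsetneq\Bs$.

The next proof adapts the classical argument for congruences of a lattice \cite{FN42}.

\begin{cor}
The lattice $[\Bs,\Hst]$, and hence $[\Hpl,\Hst]$, is distributive.
\end{cor}
\begin{proof}
Let $\cT,\cT_1,\cT_2$ lie in the interval, and suppose that $\JJ_F=\II$ holds in $\cT$ and in $\cT_1\vee\cT_2$. By Theorem~\ref{thm:class}, it suffices to derive this equation in $(\cT\cap\cT_1)\vee(\cT\cap\cT_2)$.

There is a chain of combinators $\II=Q_0,\dots,Q_l=\JJ_F$ in which consecutive terms are equal in $\cT_1$ or in $\cT_2$. Replacing $Q_j$ by $[\pi_nQ_j]_n$, we may assume $Q_j\simeq\JJ_{G^j}$ for forests $G^j$. Put $H^j_n=G^j_n\cap F_n$. Since $H^j\preceq F$, all the $\JJ_{H^j}$ are equal in $\cT$. Since $H^i/H^j\preceq G^i/G^j$ for all $i,j$, two consecutive $\JJ_{H^j}$ are equal in the same $\cT_1$ or $\cT_2$ as before. The new chain still leads from $\II$ to $\JJ_F$.
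\end{proof}

\subsection{The Bound $\Bs$ is Optimal}
One might hope that all extensional theories above $\cB$ are defined by ideals. We disprove this with a variant of the pair $\lam x.xx$, $\lam x.x(\lam z.xz)$, a classical obstacle to separating B\"ohm trees (see \cite{DIV98}). Put
\[
E_n=\lam x.x\Omega^{\sim n}x,\qquad E'_n=\lam x.x\Omega^{\sim n}(\lam z_1\dots z_n.xz_1\cdots z_n),
\]
and let $\EE=[E_n]_n$ and $\EE'=[E'_n]_n$. Call a B\"ohm tree \emph{linear} if no variable is the head variable of two of its nodes.

\begin{lem}\label{lem:linear}
If $Q$ is a combinator and $\BT(Q\EE)$ is linear, then $Q\EE\simeq Q\EE'$.
\end{lem}
\begin{proof}
By (F4) it suffices to treat truncations of the two streams, and there we can replace the entries one at a time. So fix $n$ and a variable $u$, and write $P^-=P[E_n/u]$ and $P^+=P[E'_n/u]$. We show by coinduction that $P^-\simeq P^+$ whenever $\BT(P^-)$ is linear.

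The term $P^+$ $\eta$-reduces to $P^-$, so if $P^-$ is unsolvable then so is $P^+$. Otherwise we claim that
\[
P^-=_\beta\lam\vec x.yP_1^-\cdots P_k^-\qquad\text{and}\qquad P^+=_\beta\lam\vec x.yP_1^+\cdots P_k^+
\]
for some $\vec x,y,P_1,\dots,P_k$. This suffices, as subtrees of linear trees are linear.

We use induction on the length of the head reduction of $P^-$. If $P$ has a head redex, contract it. If $P$ is a head normal form with head variable other than $u$, we are done. The case $P=\lam\vec x.u$ is excluded because $\BT(E_n)$ is not linear. There remains $P=\lam\vec x.uX\vec R$. Put $P_0=\lam\vec x.X\Omega^{\sim n}X\vec R$, so that $P^-$ head reduces to $P_0^-$ in one step.

The term $X^-$ has a head normal form $\lam a_1\dots a_j.h\vec A$. Suppose $j\le n$. If $h$ is some $a_i$, then $P^-$ is unsolvable. If not, $h$ is the head variable both of the root of $\BT(P^-)$ and of its child $\BT(X^-)$, contrary to linearity. So $j>n$. By (F5), the head normal form of $X^+$ also has more than $n$ abstractions. Therefore $\lam z_1\dots z_n.X^+z_1\cdots z_n=_\beta X^+$ and $P^+=_\beta P_0^+$. The induction hypothesis applies to $P_0$.
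\end{proof}

\begin{thm}\label{thm:sharp}
Let $\cT\supseteq\cB$ be a consistent theory. All consistent extensions of $\cT$ have the form $\cB_\fa$ if and only if $\cT\supseteq\Bs$.
\end{thm}
\begin{proof}
One direction is Theorem~\ref{thm:class}. For the other, suppose $\cT\not\supseteq\Bs$ and put $\cT'=\cT+(\EE=\EE')\subseteq\Hst$.

If $\II=_{\cT'}\JJ_F$, the two terms are joined by a chain of combinators in which each step is either an equation of $\cT$ or a passage between some $Q\EE$ and $Q\EE'$. Every term of the chain is $\Hst$-equal to $\II$. Its B\"ohm tree is linear, because every $\eta$-expansion of $\BT(\II)$ is. By Lemma~\ref{lem:linear}, all steps hold in $\cT$.

Thus $\fa(\cT')=\fa(\cT)$, which is not wide. If $\cT'=\cB_\fa$, then $\fa=\fa(\cT')$. But $\Star\preceq\EE'/\EE\in\fa$, a contradiction.
\end{proof}

\section{The $\omega$-Rule Only Sees Tails of Branches}\label{sec:omega}

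\subsection{The Theories $\cH_A$}
For a tail set $A$, let $\fa_A$ be the set of forests $F$ such that $\Pi(F_n)\subseteq A$ for all $n$.

\begin{lem}\label{lem:HA}
The set $\fa_A$ is a wide ideal and $\cH_A=\cB_{\fa_A}$. In particular $\cH_A$ is a consistent theory, and $\cH_\emptyset=\Hpl$.
\end{lem}
\begin{proof}
Every branch of a cut of $T$ shares a tail with a branch of $T$, and $\Pi(S\cup T)=\Pi(S)\cup\Pi(T)$. This gives (I1). Clearly $\Star\in\fa_A$.

For any trees $S,T$, the elements of $\Pi(T)\setminus\Pi(S)$ are exactly the sequences $\sigma(S(\sigma)+i)g$ with $\sigma\in S\cap T$ and $ig\in\Pi(T^{\sigma,S(\sigma)})$. Here $\sigma$ is the longest prefix lying in $S$. Therefore
\[
\Pi(T)\setminus\Pi(S)\subseteq A\iff\Pi(T^{\sigma,S(\sigma)})\subseteq A\ \text{ for all }\sigma\in S\cap T.
\]
This gives both (I2) and $\cH_A=\cB_{\fa_A}$. The last claim follows from Theorem~\ref{thm:HW} and K\"onig's lemma.
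\end{proof}

\subsection{The Stream Rule}
A theory $\cT$ satisfies the \emph{stream rule} if, for all computable sequences of combinators $(M_n)$ and $(N_n)$,
\[
M_n=_\cT N_n\text{ for all }n\qquad\text{implies}\qquad[M_n]_n=_\cT[N_n]_n .
\]

\begin{lem}\label{lem:stream}
A theory $\cT\supseteq\cB$ satisfying the $\omega$-rule satisfies the stream rule.
\end{lem}
\begin{proof}
Suppose $M_n=_\cT N_n$ for all $n$. Put $P=\lam y.[y\Omega^{\sim n}M_n]_n$ and $Q=\lam y.[y\Omega^{\sim n}N_n]_n$. Let $Z$ be a combinator. By (F1), all entries of $PZ$ and $QZ$ from some index on are unsolvable, so the corresponding tails of the two streams are equal in $\cB$. The finitely many earlier entries are equal in $\cT$. Hence $PZ=_\cT QZ$, and the $\omega$-rule gives $P=_\cT Q$.

The combinator $X_n=\lam u.\pi_n(u\,\bU^{n+1}_n)$ sends $P$ to $M_n$ and $Q$ to $N_n$. Lemma~\ref{lem:transfer} concludes.
\end{proof}

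The following lemma is the step that turns information about trees into information about individual branches. Call a tail set \emph{admissible} if it is a union of sets $\Pi(T)$ with $T$ recursive.

\begin{lem}\label{lem:baire}
Let $\fa$ be a wide ideal, and suppose that there is a set $\cS$ of recursive trees such that a forest is in $\fa$ exactly when all its members are in $\cS$. Then $A=\bigcup_{S\in\cS}\Pi(S)$ is an admissible tail set and $\fa=\fa_A$.
\end{lem}
\begin{proof}
Applying (I1), (I2) and Lemma~\ref{lem:wide} to constant forests, we get the following for recursive trees.
\begin{enumerate}
\item[(i)] $\cS$ contains the trivial tree and is closed under cuts.
\item[(ii)] If $R\in\cS$ and $T^{\rho,R(\rho)}\in\cS$ for all $\rho\in R\cap T$, then $T\in\cS$.
\item[(iii)] If all immediate subtrees of $T$ are in $\cS$, then $T\in\cS$.
\end{enumerate}
By (i), $A$ is closed under deleting the first entry. It is also closed under prefixing any $i$: for $S\in\cS$, apply (iii) to the tree with $i+1$ immediate subtrees equal to $S$. So $A$ is an admissible tail set.

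It remains to show that every recursive tree $T\notin\cS$ has a branch outside $A$. Call $\sigma$ \emph{bad} if $T|\sigma\notin\cS$. Bad sequences belong to $T$, and $\eps$ is bad.

We claim that for every bad $\sigma$ and every $S\in\cS$, some bad proper extension of $\sigma$ lies outside $S$. Indeed, $R=S|\sigma$ is in $\cS$. By (ii) applied to $T|\sigma$, there is $\rho\in R$ with $T^{\sigma\rho,R(\rho)}\notin\cS$. By (iii), there is $i\ge R(\rho)$ such that $\sigma\rho i$ is bad. As $\rho i\notin R$, we have $\sigma\rho i\notin S$.

The set $\cS$ is countable, say $\cS=\{S_0,S_1,\dots\}$. The claim gives a strictly increasing chain of bad sequences $\sigma_0,\sigma_1,\dots$ with $\sigma_n\notin S_n$. Their union is a branch of $T$ outside $A$.
\end{proof}

\begin{thm}\label{thm:omega}
For a consistent theory $\cT\supseteq\cB$, the following are equivalent:
\begin{enumerate}
\item $\cT$ satisfies the $\omega$-rule;
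\item $\cT$ is extensional and satisfies the stream rule;
\item $\cT=\cH_A$ for some tail set $A$.
\end{enumerate}
Moreover, $A\mapsto\cH_A$ is an order isomorphism from the admissible tail sets onto these theories.
\end{thm}
\begin{proof}
$(1\Rightarrow2)$ By (F3) and Lemma~\ref{lem:stream}.

$(2\Rightarrow3)$ Each entry of $\JJ_{\Star}$ equals $\bI$ by extensionality, so $\fa(\cT)$ is wide by the stream rule. By the same rule and the projections $\pi_n$, a forest is in $\fa(\cT)$ exactly when all its members are in $\cS=\{T:\bJ_T=_\cT\bI\}$. Lemma~\ref{lem:baire} gives an admissible $A$ with $\fa(\cT)=\fa_A$. Theorem~\ref{thm:class} and Lemma~\ref{lem:HA} give $\cT=\cH_A$.

$(3\Rightarrow1)$ Let $M,N$ be combinators with $MZ=_{\cH_A}NZ$ for all combinators $Z$. Then $M=_{\Hst}N$ by (F2). Let $T$ be an immediate subtree of a member of $N/M$ or of $M/N$. Taking $Z=\bP_r$ as in Lemma~\ref{lem:out}, we get $\bJ_T=_{\cH_A}\bI$, that is, $\Pi(T)\subseteq A$. As $A$ is a tail set, both forests are in $\fa_A$. So $M=_{\cH_A}N$, which suffices by (F3).

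Finally, an admissible $A$ is recovered from $\cH_A$ as the union of the sets $\Pi(T)$ with $\bJ_T=_{\cH_A}\bI$.
\end{proof}

\begin{proof}[Proof of the Main Theorem]
The theory $\cH_{A(E)}$ contains $\cB$ and $E$ and satisfies the $\omega$-rule, so it contains $(\cB+E)\omega$. The latter is therefore consistent, and equals $\cH_A$ for some tail set $A$. From $E\subseteq\cH_A$ we get $A(E)\subseteq A$, which gives the reverse inclusion.
\end{proof}

\subsection{Some Consequences}
For a computable $f\in\nat^\nat$, let $T_f$ consist of the prefixes of $f$ and their left siblings. It is a recursive tree whose only infinite branch is $f$. For $X\subseteq\nat$, let $A_X$ be the tail set of sequences that are eventually constant with value in $X$.

\begin{cor}\label{cor:examples}\
\begin{enumerate}
\item The interval $[\Hpl,\Hst]$ contains $2^{\aleph_0}$ theories satisfying the $\omega$-rule, and $2^{\aleph_0}$ theories not satisfying it.
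\item The theory $(\cB+(\bI=\bJ))\omega$ is $\cH_{A_{\{0\}}}$, and it is $\Pi^1_1$-complete.
\item There is no r.e.\ set $E$ with $(\cB+E)\omega=\Hst$.
\end{enumerate}
\end{cor}
\begin{proof}
(1) Let $C_n=T_f$ for $f$ constant with value $n$. The theory $\cH_{A_X}$ proves $\bJ_{C_n}=\bI$ exactly when $n\in X$, which gives the first family. The same equivalence holds for the directed union $\cT_X$ of the $\cH_{A_Y}$ over finite $Y\subseteq X$. If $X$ contains all even numbers, then $\cT_X$ violates the stream rule, because no such $\cH_{A_Y}$ proves $[\bJ_{C_{2n}}]_n=\II$.

(2) The equality is an instance of the Main Theorem, and the definition of $\cH_{A_{\{0\}}}$ is $\Pi^1_1$. For hardness, let $R\subseteq\nat^*$ be decidable and prefix-closed, with possibly infinite branching. Every binary word is uniquely of the form $0^{n_1}1\cdots0^{n_k}1\,0^j$ with $k,j\ge0$. Build a recursive binary tree $T$ in which such a node has two children if $n_1\cdots n_k\in R$, and none otherwise. The branches of $T$ with infinitely many $1$'s correspond to the infinite branches of $R$. So $R$ is well-founded exactly when $\Pi(T)\subseteq A_{\{0\}}$, that is, when the theory proves $\bJ_T=\bI$. Well-foundedness of such $R$ is $\Pi^1_1$-complete.

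(3) We may assume $E\subseteq\Hst$. The members of all $M/N$ and $N/M$ with $(M,N)\in E$ form one forest $F$, and every element of $A(E)$ shares a tail with a branch of some $F_n$. Choose a computable $g$ such that $g(j)$ exceeds all entries of all nodes of length at most $2j+1$ in $F_0,\dots,F_j$. For $f\in\Pi(F_n)$ and any $m,l$, taking $k=\max\{n,l\}$ gives $g(m+k)>f(l+k)$. So $g\notin A(E)$, and $\bJ_{T_g}=\bI$ holds in $\Hst$ but not in $(\cB+E)\omega$.
\end{proof}

\section{A Characterization of the Relational Graph Theories}\label{sec:models}

\subsection{Approximation Implies the $\omega$-Rule}
A \emph{finite approximant} of $M$ is a finite tree obtained from $\BT(M)$ by replacing subtrees by $\bot$. It is read as a term by putting $\Omega$ for $\bot$. Say that a theory has the \emph{approximation property} if it is the equivalence associated with a preorder in which every term is a least upper bound of its finite approximants. This holds for the theory of any ordered model satisfying the Approximation Theorem.

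\begin{prop}\label{prop:approx}
Every consistent extensional theory with the approximation property contains $\cB$ and satisfies the $\omega$-rule.
\end{prop}
\begin{proof}
Terms with the same B\"ohm tree have the same approximants, so the theory contains $\cB$. By Theorem~\ref{thm:omega}, it suffices to check the stream rule. The finite approximants of a stream are exactly the finite approximants of its truncations. Hence a stream is a least upper bound of its truncations. If two streams have equal entries, then their truncations are equal, and so are the streams.
\end{proof}

\subsection{Extensional Models}
A \emph{relational graph model} \cite{MR14,BMR18} is an infinite set $D$ with an injection $(a,\alpha)\mapsto(a\to\alpha)$ from $\mathcal M_{\mathrm f}(D)\times D$ to $D$, where $\mathcal M_{\mathrm f}(D)$ is the set of finite multisets over $D$. It is \emph{extensional} if this map is onto. Environments assign finite multisets to variables and are added pointwise. Terms are typed by the rules
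\[
\frac{}{x:[\alpha]\vdash x:\alpha}\qquad
\frac{\Gamma,x:a\vdash M:\alpha}{\Gamma\vdash\lam x.M:a\to\alpha}\qquad
\frac{\Gamma_0\vdash M:[\beta_1,\dots,\beta_n]\to\alpha\quad(\Gamma_i\vdash N:\beta_i)_{1\le i\le n}}{\Gamma_0+\dots+\Gamma_n\vdash MN:\alpha}.
\]
Let $\Th(D)$ equate the terms having the same typings $(\Gamma,\alpha)$. By \cite{BMR18}, $\Th(D)$ is a consistent theory, extensional when $D$ is. Moreover, $\Omega$ has no typing, and the typings of a term are exactly those of its finite approximants. So $\Th(D)$ has the approximation property and contains $\cB$.

In an extensional model, each $\alpha$ unfolds uniquely as $\alpha^{(0)}\to\alpha^{(1)}\to\cdots$. Say that $\alpha$ \emph{follows} $f\in\nat^\nat$ if there are $\alpha_0=\alpha,\alpha_1,\dots$ with $\alpha_{n+1}\in\alpha_n^{(f(n))}$ for all $n$. The next lemma is essentially the analysis of witnesses in \cite{BMR18}. We include a proof.

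\begin{lem}\label{lem:witness}
In an extensional model, $\Gamma\vdash\bJ_Tx:\alpha$ holds if and only if $\Gamma$ is $x:[\alpha]$ and $\alpha$ follows no branch of $T$. Hence $\bJ_T=_{\Th(D)}\bI$ if and only if no element follows a branch of $T$.
\end{lem}
\begin{proof}
Let $m=T(\eps)$ and $\alpha=\alpha^{(0)}\to\cdots\to\alpha^{(m-1)}\to\alpha'$.

$(\Rightarrow)$ We use induction on an approximant $\lam z_0\dots z_{m-1}.xt_0\cdots t_{m-1}$ having the given typing. The derivation gives $x$ a type $b_0\to\cdots\to b_{m-1}\to\alpha'$, and gives $t_i$ each type $\beta\in b_i$. By the induction hypothesis, it does so in the environment $z_i:[\beta]$, and $\beta$ follows no branch of $T|i$. Summing the environments gives $b_i=\alpha^{(i)}$, and both claims follow.

$(\Leftarrow)$ Let $(\beta,\sigma i)$ precede $(\gamma,\sigma)$ when $\beta\in\gamma^{(i)}$ and $\sigma i\in T$. By hypothesis, this relation is well-founded below $(\alpha,\eps)$. By induction on it, $z_i:[\beta]\vdash\bJ_{T|i}z_i:\beta$ for all $i<m$ and $\beta\in\alpha^{(i)}$. The typing rules then give $x:[\alpha]\vdash\bJ_Tx:\alpha$.
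\end{proof}

\begin{thm}\label{thm:models}
For a consistent theory $\cT$, the following are equivalent:
\begin{enumerate}
\item $\cT$ is the theory of an extensional relational graph model;
\item $\cT$ is extensional and has the approximation property;
\item $\cT$ contains $\cB$ and satisfies the $\omega$-rule.
\end{enumerate}
\end{thm}
\begin{proof}
We have seen $(1\Rightarrow2\Rightarrow3)$. Assume (3), so that $\cT=\cH_A$, and let $B$ be the tail set $\nat^\nat\setminus A$. On $D_0=\{\star\}\cup B$ declare
\[
\star=[\,]\to\star,\qquad 0f=[f]\to\star,\qquad(k+1)f=[\,]\to kf\qquad(f\in B,\ k\in\nat),
\]
where $kf$ is $f$ with $k$ prefixed. This is a bijection from a subset of $\mathcal M_{\mathrm f}(D_0)\times D_0$ onto $D_0$. Obtain $D_{n+1}$ from $D_n$ by adding a new element $a\to\alpha$ for each pair over $D_n$ that has no value yet. Then $D=\bigcup_nD_n$ is an extensional model.

The element $\star$ follows nothing. For $kf\in B$, the multiset $(kf)^{(i)}$ is $[f]$ if $i=k$ and is empty otherwise. So each element of $B$ follows itself and nothing else. If $\alpha\in D_{n+1}$, then all the $\alpha^{(i)}$ are multisets over $D_n$. So every sequence followed by an element has a tail in $B$, and hence lies in $B$.

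By Lemma~\ref{lem:witness}, $\bJ_T=_{\Th(D)}\bI$ holds exactly when $\Pi(T)\subseteq A$. Since $\Th(D)$ satisfies (2), it satisfies the stream rule and contains $\Bs$. Its ideal is therefore $\fa_A$, and $\Th(D)=\cH_A$ by Theorem~\ref{thm:class}.
\end{proof}

\subsection{Non-Extensional Models}
It is shown in \cite{BMR18} that $\cB$ is the theory of a relational graph model. No other theory needs to be added to the list.

\begin{thm}\label{thm:allrgm}
Every non-extensional relational graph model has theory $\cB$. Hence the theories of relational graph models are exactly $\cB$ and the $\cH_A$.
\end{thm}
\begin{proof}
Let $\star\in D$ not be of the form $a\to\alpha$. An element $a_1\to\cdots\to a_r\to\star$ then has a well-defined \emph{arity} $r$. Since $\cB\subseteq\Th(D)\subseteq\Hst$, it suffices to separate combinators $M=_{\Hst}N$ with different B\"ohm trees.

Let $\sigma=i_0\cdots i_{l-1}\in W$ be a shortest position at which the numbers of children differ. Say $\BT(N)$ has more children there, and so more abstractions. For $j\le l$, let $\lam\vec x_j.y_j$ be the node of $\BT(M)$ at the prefix $\sigma_j$ of length $j$, with $k_j$ children. For $j<l$ this is also the node of $\BT(N)$.

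Choose $r_0,\dots,r_l$ with $r_l=0$ and the numbers $k_j+r_j$ pairwise distinct. Let $\gamma_j=[\,]\to\cdots\to[\,]\to\star$ have arity $r_j$. For $j=l,\dots,0$ define
\[
\theta_j=b_0\to\cdots\to b_{k_j-1}\to\gamma_j,\qquad\beta_j=a_1\to\cdots\to a_n\to\gamma_j .
\]
Here all the $b_i$ are empty, except that $b_{i_j}=[\beta_{j+1}]$ when $j<l$. The number $n$ is the length of $\vec x_j$, and $a_p$ collects the $\theta_h$ with $h\ge j$ for which $y_h$ is the $p$-th variable of $\vec x_j$. Giving the head variable at $\sigma_j$ the type $\theta_j$ shows that $\vdash M:\beta_0$.

Suppose $\vdash N:\beta_0$. We show by induction on $j$ that $N_{\sigma_j}$ has type $\beta_j$ in an environment containing only types $\theta_h$. If this holds for $j<l$, the head variable receives some $\theta_h$ of arity $k_j+r_j$. So $h=j$, and the child $i_j$ receives $\beta_{j+1}$ in an environment of the same kind. For $j=l$ we reach a contradiction, since $N_\sigma$ has more abstractions than the arity of $\beta_l$.
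\end{proof}

Together with Corollary~\ref{cor:examples}(1), this shows that continuum many theories in $[\Hpl,\Hst]$ are induced by relational graph models, and continuum many are not.

\section{One Equation Can Replace $\cB$}\label{sec:one}

The Main Theorem fails with $\cH$ in place of $\cB$, since $\cH\omega\subsetneq\cB\omega$ \cite[Thm.~17.4.16]{Bar84}. We show that one equation is enough to repair this.

\begin{thm}\label{thm:one}
There is an equation $e$ between combinators, valid in $\cB$, such that $\cB\subseteq(\cH+e)\omega$. Hence $(\cH+e)\omega=\Hpl$, and $(\cH+e+E)\omega=\cH_{A(E)}$ for every $E\subseteq\Hst$.
\end{thm}
\begin{proof}
For a combinator $M$, let $\varphi_M$ be the following partial computable function. On the code of a position $\sigma$ of $\BT(M)$ not labelled $\bot$, it returns a code of three numbers: the number of abstractions at $\sigma$, the number of children, and the rank of the head variable among the variables bound along $\sigma$. Elsewhere it is undefined. It depends only on $\BT(M)$.

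From $M$ we can compute a combinator $F_M$ such that $F_M\ch_i=_\beta\ch_{\varphi_M(i)}$ when this is defined, and $F_M\ch_i$ is unsolvable otherwise \cite[\S8.4]{Bar84}. There is also a combinator $G$ such that $GF\simeq M$ whenever $F\ch_i=_\beta F_M\ch_i$ for all $i$. It is built like $L$ in Lemma~\ref{lem:build}, without the expansions, and obtains the data at $\sigma$ by evaluating $F\code\sigma$ in head position.

Take a combinator $V$ with
\[
Vfny=_\beta y\,(fn)\,\big(Vf(\mathsf{succ}\,n)(y\Omega)\big),
\]
and put $M^\dagger=\lam y.VF_M\ch_0y$. We need two properties of this term.

First, $M\simeq N$ implies $M^\dagger=_{\cH\omega}N^\dagger$. Indeed, $F_M\ch_i=_\cH F_N\ch_i$ for all $i$. Given a combinator $Z$, take $k$ as in (F1). Then $Vf\ch_k(Z\Omega^{\sim k})$ is unsolvable, so unfolding $k$ times gives
\[
M^\dagger Z=_\cH Z(F_M\ch_0)\Big(Z\Omega(F_M\ch_1)\big(\cdots(Z\Omega^{\sim(k-1)}(F_M\ch_{k-1})\,\Omega)\cdots\big)\Big).
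\]
The same holds for $N$. Hence $M^\dagger Z=_\cH N^\dagger Z$, and the $\omega$-rule applies.

Second, there is a combinator $R$ with $RM^\dagger\ch_i=_\beta F_M\ch_i$ for all $M$ and $i$. Put $r=i+2$ and $Q_j=VF_M\ch_j(\bP_r\Omega^{\sim j})$. Then
\[
M^\dagger\bP_r=_\beta Q_0,\qquad Q_j=_\beta\bP_r\Omega^{\sim j}(F_M\ch_j)Q_{j+1}.
\]
For $j<i$, the arguments $\Omega^{\sim(i-j)}\bU^r_{j+1}$ send $Q_j$ to $Q_{j+1}$. The argument $\bU^r_i$ sends $Q_i$ to $F_M\ch_i$. The whole list of arguments is computable from $i$ and independent of $M$, which gives $R$.

It follows that $G(RM^\dagger)\simeq M$. Let $(M_n)$ be a computable enumeration of all combinators, and let $e$ be the equation
\[
[M_n]_n=[G(RM_n^\dagger)]_n .
\]
It holds in $\cB$, and by projection it yields $M=G(RM^\dagger)$ for every combinator $M$. So for combinators $M\simeq N$, the theory $(\cH+e)\omega$ proves
\[
M=G(RM^\dagger)=G(RN^\dagger)=N .
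\]
Thus $\cH+e\subseteq\cB\subseteq(\cH+e)\omega$, and the remaining claims follow from the Main Theorem.
\end{proof}

\section{Conclusion}

The equality $\cB\omega=\Hpl$ is the least case of a description of all $\omega$-closures above $\cB$. The table places some of the resulting theories next to $\Bs$.

\medskip
\begin{center}
\begin{tabular}{@{}llc@{}}
\toprule
Theory & $\eta$-expansions ignored & $\omega$-rule\\
\midrule
$\Bs$ & those of uniformly bounded height & no\\
$\cB\omega=(\cH+e)\omega=\Hpl$ & those with no infinite branch & yes\\
$(\cB+(\bI=\bJ))\omega$ & those whose branches are eventually $0$ & yes\\
$(\cB+E)\omega$, for $E\subseteq\Hst$ & those whose branches lie in $A(E)$ & yes\\
$\Hst$ & all & yes\\
\bottomrule
\end{tabular}
\end{center}
\medskip

Two regions are left undescribed. For extensions of $\cB$ that do not contain $\Bs$, Theorem~\ref{thm:sharp} shows that a classification must take into account where an expansion occurs, as well as its shape. We also give no description of the theories satisfying the $\omega$-rule that do not contain $\cB$, such as $\cH\omega$. By Theorem~\ref{thm:one}, the sensible ones among them are exactly the sensible $\omega$-closed theories in which $e$ fails.

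\end{document}
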